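# Quotient completion through the Yoneda embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Maietti and Rosolini that the elementary quotient completion freely adds quotients to a doctrine with full comprehensions and comprehensive equalizers. A morphism of doctrines is extended to the completion before anything is proved about the structure of the completion. The extension of the Yoneda embedding is fully faithful, and this yields all that structure. One computation thus proves both halves of the theorem.

## 1. Introduction

To show that a categorical construction is free, one usually goes through the relevant structure twice. One first checks that the new object has it, and then that the extension of a morphism preserves it. For the completion of a doctrine by quotients, we show that the second check already contains the first.

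**The universal property of the quotient completion.** Maietti and Rosolini introduced the elementary quotient completion $\overline P$ of a doctrine $P$ in [10]. It covers both the setoid models of type theory and the exact completion of a category with finite limits. Their main result, [10, Theorem 5.8], states that $P\mapsto\overline P$ is a left bi-adjoint.

Their proof first establishes by direct calculation that $\overline P$ has products, equality, comprehensions, and stable effective quotients [10, Lemmas 5.2–5.5]. It then appeals to a presentation of each object as a quotient of a projective one. The construction of the extension of a morphism, and the check that it preserves the structure, are left to the reader. The completion was later split into two free constructions in [11], studied as a 2-monad in [12], and extended to weak products in [3] and to relational doctrines in [4]. As far as we know, the existing accounts all establish the structure of the completion first and its universal property afterwards.

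We proceed in the opposite order. There are evident candidates for the products, equality, comprehensions and quotients of $\overline P$. Lemma 5.1 shows that the extension of any morphism sends these candidates to actual products, equality, comprehensions and quotients. Its proof uses no universal property in $\overline P$. The extension of the Yoneda embedding is fully faithful, so the candidates have the required properties already in $\overline P$.

The ingredients are known. The completion and the candidates come from [10], as does the idea behind our treatment of 2-arrows. Extending a functor by taking quotients is the usual method for exact completions [2], and Lemma 4.6 is a standard fact about regular epimorphisms [1]. Hu and Tholen [6] presented exact completions inside presheaves, and that is the closest precedent for our use of the Yoneda embedding; see also [5, 8]. What we add is the observation that the extension lemma can be proved first and then used twice. The proof assumes only elementary category theory, including the Yoneda lemma.

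## 2. Elementary doctrines

Sections 2–4 recall the definitions of [10], which build on Lawvere's [9], together with a few basic consequences.

**Definition 2.1.** A *primary doctrine* is a functor $P:\mathcal C^{\mathrm{op}}\to\mathsf{InfSL}$, where $\mathcal C$ has finite products and $\mathsf{InfSL}$ is the category of inf-semilattices. We call the members of $P(A)$ *predicates* on $A$, and write $f^*$ for $P(f)$.

The doctrine is *elementary* if each map $(\mathrm{id}_C\times\Delta_A)^*:P(C\times A\times A)\to P(C\times A)$ has a left adjoint $\exists$, and these adjoints

- commute with reindexing in the factor $C$ (*Beck–Chevalley condition*);
- satisfy $\exists\big((\mathrm{id}_C\times\Delta_A)^*\alpha\wedge\beta\big)=\alpha\wedge\exists\beta$ (*Frobenius reciprocity*).

For $C=1$ one obtains the *equality* $\delta_A=\exists\top$ in $P(A\times A)$.

**Example 2.2.** Let $\widehat{\mathcal C}$ be the category of presheaves on $\mathcal C$, with values as usual in a universe for which $\mathcal C$ is small. Let $S(W)$ be the poset of subpresheaves of $W$, with reindexing by inverse image. Then $S$ is an elementary doctrine on $\widehat{\mathcal C}$. Just as for sets, $\delta$ is the diagonal and
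$$\exists\beta=\langle \mathrm{pr}_1,\mathrm{pr}_2\rangle^*\beta\wedge\langle \mathrm{pr}_2,\mathrm{pr}_3\rangle^*\delta. \tag{1}$$

Elementary doctrines form a 2-category $\mathsf{ED}$.

- A **1-arrow** $(F,b):P\to X$ consists of a functor $F$ between the bases which preserves finite products, and a natural family $b_A:P(A)\to X(FA)$ which preserves finite meets and equality.
- A **2-arrow** $\theta:(F,b)\to(G,c)$ is a natural transformation $F\to G$ such that $b_A\alpha\le\theta_A^*c_A\alpha$ for all $A$ and $\alpha$.

We identify $F(A\times B)$ with $FA\times FB$ along the canonical isomorphism, and often drop the subscript of $b$.

## 3. Quotients in a doctrine

**Definition 3.1.** Let $P$ be elementary. A predicate $\rho$ on $A\times A$ is a *$P$-equivalence relation* on $A$ if
$$\delta_A\le\rho,\qquad \rho\le\langle \mathrm{pr}_2,\mathrm{pr}_1\rangle^*\rho,\qquad \langle \mathrm{pr}_1,\mathrm{pr}_2\rangle^*\rho\wedge\langle \mathrm{pr}_2,\mathrm{pr}_3\rangle^*\rho\le\langle \mathrm{pr}_1,\mathrm{pr}_3\rangle^*\rho .$$
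Its *descent data* form the poset
$$\mathrm{Des}_\rho=\{\alpha\in P(A)\mid \mathrm{pr}_1^*\alpha\wedge\rho\le \mathrm{pr}_2^*\alpha\}.$$
The *kernel* of $f:A\to B$ is $\ker f=(f\times f)^*\delta_B$.

**Definition 3.2.** A *quotient* of $\rho$ is an arrow $q:A\to B$ such that $\rho\le\ker q$ and every $g$ with $\rho\le\ker g$ factors uniquely through $q$. The quotient is

- *effective* if $\ker q=\rho$;
- *of effective descent* if $q^*:P(B)\to\mathrm{Des}_{\ker q}$ is an isomorphism of posets;
- *stable* if its pullback along any arrow exists and is a quotient.

A *cover* is an arrow which is a quotient of its own kernel. Every quotient is a cover, since $\rho\le\ker q$.

**Remark 3.3.** This is the notion of stability used in [11, §3] and [3], and verified in [10, Lemma 5.5]. The wording of the definition in [10] also requires the pulled-back arrow to be a quotient of the reindexing of $\rho$. That clause is a slip, since it fails in sets for the pullback of $\mathrm{id}_1$ along $2\to1$. It implies the condition above, so omitting it excludes no target doctrine from the theorem.

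## 4. Doctrines with comprehensions

Comprehensions allow one to argue with generalized elements. For an arrow $x:T\to A$ and a predicate $\alpha$ on $A$, we write $x\in\alpha$ when $x^*\alpha=\top$, and call $x$ an *element* of $\alpha$. We write $x\mathrel\rho y$ for $\langle x,y\rangle\in\rho$.

**Definition 4.1.** A *comprehension* of $\alpha$ is an element $m\in\alpha$ through which every element of $\alpha$ factors uniquely. In particular, $m$ is monic. It is *full* if $m\in\beta$ implies $\alpha\le\beta$.

The objects of the 2-category $\mathsf{EqD}$ are the elementary doctrines in which every predicate has a full comprehension and each $\Delta_A$ is a comprehension of $\delta_A$. The latter condition is called having *comprehensive equalizers*. The 1-arrows are the $(F,b)$ in $\mathsf{ED}$ which send a comprehension of $\alpha$ to a comprehension of $b\alpha$. The 2-arrows are those of $\mathsf{ED}$.

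The next lemma is the familiar reading of predicates as subobjects; see [7].

**Lemma 4.2.** *In a doctrine in $\mathsf{EqD}$:*

(i) *$x\in\top$ always; $x\in\alpha\wedge\beta$ iff $x\in\alpha$ and $x\in\beta$; $x\in f^*\beta$ iff $fx\in\beta$; and $x\mathrel\delta y$ iff $x=y$.*

(ii) *$\alpha\le\beta$ iff every element of $\alpha$ is an element of $\beta$.*

*Proof.* (i) Reindexing is functorial and preserves finite meets, and the elements of $\delta$ are the arrows which factor through $\Delta$.

(ii) One direction is monotonicity of $x^*$. For the other, take as the element a full comprehension of $\alpha$. ∎

**Remark 4.3.** We shall use the following immediate consequences without comment.

- A predicate $\rho$ on $A\times A$ is an equivalence relation iff it induces one on every set $\mathcal C(T,A)$.
- A predicate is in $\mathrm{Des}_\rho$ iff its elements are closed under $\rho$.
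- The kernel of $f$ relates $x$ and $y$ iff $fx=fy$.
- A comprehension of $f^*\beta$ is a pullback along $f$ of a comprehension of $\beta$.
- For $f,g$ with a common codomain, the two components of a comprehension of $(f\times g)^*\delta$ form a pullback of $f$ and $g$. So pullbacks exist, and the 1-arrows of $\mathsf{EqD}$ preserve them.

**Definition 4.4.** The objects of the 2-category $\mathsf{QD}$ are the doctrines in $\mathsf{EqD}$ in which every equivalence relation has a stable, effective quotient of effective descent. The 1-arrows are the $(F,b)$ in $\mathsf{EqD}$ which send a quotient of $\rho$ to a quotient of $b\rho$. The 2-arrows are those of $\mathsf{ED}$.

**Example 4.5.** The doctrine $S$ of Example 2.2 is in $\mathsf{QD}$, because everything is computed pointwise in sets. The comprehension of a subpresheaf is its inclusion, quotients are given by equivalence classes, and the covers are the pointwise surjections.

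**Lemma 4.6.** *In a doctrine in $\mathsf{QD}$:*

(i) *Covers are epic, and the quotients of $\rho$ are exactly the covers with kernel $\rho$. So two covers with the same kernel differ by a unique isomorphism.*

(ii) *If $q$ is a cover, then $h$ is a cover iff $hq$ is.*

(iii) *A product of two covers is a cover.*

*Proof.* (i) Since $\ker q\le\ker(hq)$, the uniqueness clause of 3.2 makes a cover $q$ epic. The rest follows from effectiveness and uniqueness of quotients.

(ii) As $q$ is epic, $h$ is epic iff $hq$ is. So only the existence of factorizations needs proof.

Let $hq$ be a cover and $\ker h\le\ker g$. Then $\ker(hq)\le\ker(gq)$, so $gq=khq$ for some $k$, and $g=kh$.

Let $h$ be a cover and $\ker(hq)\le\ker g$. Then $g=kq$ for some $k$, and it suffices to show that $\ker h\le\ker k$. Suppose $hy=hy'$. Pulling back $q$ twice gives an epic $e$ and arrows $x,x'$ with $ye=qx$ and $y'e=qx'$. Then $hqx=hqx'$, so $kye=gx=gx'=ky'e$. Hence $ky=ky'$.

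(iii) The two factors of $q\times q'=(q\times\mathrm{id})(\mathrm{id}\times q')$ are pullbacks of $q$ and $q'$. Apply stability and (ii). ∎

## 5. Adding quotients freely

***Fix a doctrine $P:\mathcal C^{\mathrm{op}}\to\mathsf{InfSL}$ in $\mathsf{EqD}$*** throughout this section. The category $\mathcal Q_P$ has the following data.

- **Objects** are pairs $(A,\rho)$, where $\rho$ is a $P$-equivalence relation on $A$.
- **Arrows** $[f]:(A,\rho)\to(B,\sigma)$ are classes of arrows $f:A\to B$ with $\rho\le(f\times f)^*\sigma$. Here $[f]=[g]$ when $\rho\le(f\times g)^*\sigma$.

In terms of elements, $f$ represents an arrow iff $x\mathrel\rho y$ implies $fx\mathrel\sigma fy$. For two such arrows, $[f]=[g]$ iff $f\mathrel\sigma g$. In one direction take $x=y=\mathrm{id}_A$, and in the other use $fx\mathrel\sigma gx\mathrel\sigma gy$.

It follows that composition of representatives is well defined, and that $f^*$ restricts to a map $\mathrm{Des}_\sigma\to\mathrm{Des}_\rho$ which depends only on $[f]$. Descent data are closed under finite meets, so we have a functor
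$$\overline P:\mathcal Q_P^{\mathrm{op}}\to\mathsf{InfSL},\qquad \overline P(A,\rho)=\mathrm{Des}_\rho,\qquad [f]^*=f^*.$$
This is the *elementary quotient completion* of $P$. Put $JA=(A,\delta_A)$ and $Jf=[f]$, and let $j_A$ be the identity of $P(A)=\mathrm{Des}_{\delta_A}$.

From now on $U=(A,\rho)$ and $V=(B,\sigma)$. We single out some diagrams in $\mathcal Q_P$, so far claiming no universal property for them.

(a) The object $U\otimes V=(A\times B,\rho\boxtimes\sigma)$, with the arrows $[\mathrm{pr}_1]$ to $U$ and $[\mathrm{pr}_2]$ to $V$. Here $\rho\boxtimes\sigma=\langle \mathrm{pr}_1,\mathrm{pr}_3\rangle^*\rho\wedge\langle \mathrm{pr}_2,\mathrm{pr}_4\rangle^*\sigma$ is the componentwise relation.

(b) For $\alpha$ in $\mathrm{Des}_\rho$, with comprehension $m:M\to A$ in $P$, the arrow $[m]:(M,(m\times m)^*\rho)\to U$.

(c) For a $P$-equivalence relation $\tau\ge\rho$ on $A$, the arrow $[\mathrm{id}_A]:U\to(A,\tau)$. By symmetry and transitivity, $\tau$ lies in $\overline P(U\otimes U)$.

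**Lemma 5.1.** *Let $(F,b):P\to X$ be a 1-arrow of $\mathsf{EqD}$, where $X:\mathcal D^{\mathrm{op}}\to\mathsf{InfSL}$ is in $\mathsf{QD}$. For each $U$ choose a quotient $q_U:FA\to LU$ of $b\rho$. The equations*
$$L[f]\circ q_U=q_V\circ Ff,\qquad\qquad q_U^*(\ell\alpha)=b\alpha \tag{2}$$
*define a functor $L:\mathcal Q_P\to\mathcal D$ and a natural family $\ell:\overline P(U)\to X(LU)$ which preserves finite meets. Each $q_{JA}$ is invertible. Moreover:*

(a) *$LJ1$ is terminal, and $\langle L[\mathrm{pr}_1],L[\mathrm{pr}_2]\rangle:L(U\otimes V)\to LU\times LV$ is an isomorphism, along which we identify the two objects;*

(b) *$L[m]$ is a comprehension of $\ell\alpha$;*

(c) *$L[\mathrm{id}_A]:LU\to L(A,\tau)$ is a quotient of $\ell\tau$, and $\ell\rho=\delta_{LU}$.*

*Proof.* Since $b$ commutes with reindexing, meets and equality, it preserves equivalence relations and descent data. So $q_U$ exists, and by effective descent (2) determines $\ell\alpha$.

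If $[f]=[g]$, applying $b$ to $\rho\le(f\times g)^*\sigma$ gives
$$b\rho\le(q_VFf\times q_VFg)^*\delta .$$
For $g=f$ this shows that $q_VFf$ factors through $q_U$. Evaluated at the element $\langle\mathrm{id},\mathrm{id}\rangle$ of $b\rho$, it shows that $q_VFf=q_VFg$. So (2) determines $L[f]$.

Since $q_U$ is epic and $q_U^*$ is injective, the pair $(L,\ell)$ inherits functoriality, naturality and preservation of finite meets from $(F,b)$. The arrow $q_{JA}$ is invertible because the identity is also a quotient of $b\delta_A=\delta_{FA}$.

(a) The object $LJ1\cong F1$ is terminal. By (2),
$$\langle L[\mathrm{pr}_1],L[\mathrm{pr}_2]\rangle\circ q_{U\otimes V}=q_U\times q_V .$$
The right side is a cover by 4.6(iii), and its kernel is $b\rho\boxtimes b\sigma=b(\rho\boxtimes\sigma)=\ker q_{U\otimes V}$. Apply 4.6(i).

(b) Let $W$ be the domain of $[m]$, and let $n$ be a comprehension of $\ell\alpha$. Since $Fm$ is a comprehension of $b\alpha=q_U^*\ell\alpha$, there is a pullback square $q_U\circ Fm=n\circ e$. By stability $e$ is a cover. As $n$ is monic,
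$$\ker e=\ker(q_U\circ Fm)=(Fm\times Fm)^*b\rho=\ker q_W .$$
So $e=hq_W$ for an isomorphism $h$, and (2) gives $L[m]=nh$.

(c) We have $L[\mathrm{id}_A]\circ q_U=q_{(A,\tau)}$, so $L[\mathrm{id}_A]$ is a cover by 4.6(ii). Under the identification in (a) we have $q_{U\otimes U}=q_U\times q_U$, and therefore
$$q_{U\otimes U}^*(\ker L[\mathrm{id}_A])=\ker q_{(A,\tau)}=b\tau .$$
By (2) this says that $\ker L[\mathrm{id}_A]=\ell\tau$. The case $\tau=\rho$ reads $\delta_{LU}=\ell\rho$. ∎

The structure of $\overline P$ now follows from one instance of the lemma.

**Lemma 5.2.** *The doctrine $\overline P$ is in $\mathsf{QD}$. The object $J1$ is terminal and $\delta_U=\rho$. The diagrams* (a), (b), (c) *give its binary products, comprehensions and quotients.*

*Proof.* Let $Y:\mathcal C\to\widehat{\mathcal C}$ be the Yoneda embedding, and let $s\alpha\subseteq YA$ be the presheaf of elements of $\alpha$. By 4.2(i), the pair $(Y,s):P\to S$ is a 1-arrow of $\mathsf{ED}$. It is in $\mathsf{EqD}$, because $m$ is a comprehension of $\alpha$ exactly when $Ym$ is an isomorphism onto $s\alpha$.

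Apply 5.1 to $(Y,s)$, so that $LU=\mathcal C(-,A)/\rho$. By the Yoneda lemma, a map $YA\to LV$ is the $\sigma$-class of an arrow $f:A\to B$. It factors through $LU$ iff $x\mathrel\rho y$ implies $fx\mathrel\sigma fy$. Such classes are exactly the arrows $U\to V$, so *$L$ is full and faithful*. Also *$\ell$ reflects the order*, because $q_U^*\ell=s$ does so by 4.2(ii).

Thus an inequality holds in $\overline P$ iff its image holds in $S$, and the factorizations of one arrow through another in $\mathcal Q_P$ correspond bijectively to those of their images. We can now read off each axiom from $S$.

*Products and equality.* By 5.1(a), $J1$ is terminal and $U\otimes V$ is a product. Define $\exists$ in $\overline P$ by formula (1), with $\rho$ in place of $\delta$. Since $\ell\rho=\delta_{LU}$, the map $\ell$ commutes with $\exists$. So the adjunction, the Beck–Chevalley condition and Frobenius reciprocity hold in $\overline P$ because they hold in $S$, and $\delta_U=\rho$.

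*Comprehensions.* The arrows $[m]$ and $\Delta_U$ are full comprehensions of $\alpha$ and $\delta_U$, because their images are full comprehensions of $\ell\alpha$ and $\delta_{LU}$. Hence $\overline P$ and $(L,\ell)$ are in $\mathsf{EqD}$.

*Quotients.* Meets and reindexing in $\overline P$ are those of $P$, and $\delta_U=\rho$. So a $\overline P$-equivalence relation on $U$ is a $P$-equivalence relation $\tau\ge\rho$. The arrow $[\mathrm{id}_A]:U\to(A,\tau)$ is an effective quotient of $\tau$, because its image is one of $\ell\tau$. It is of effective descent, since reindexing along it is the inclusion of $\mathrm{Des}_\tau$ in $\mathrm{Des}_\rho$. Finally, $L$ preserves pullbacks, and it preserves and reflects covers. So covers are stable in $\overline P$ because they are stable in $S$. ∎

We can now prove that $P\mapsto\overline P$ is left bi-adjoint to the forgetful 2-functor $\mathsf{QD}\to\mathsf{EqD}$.

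**Theorem 5.3** (Maietti–Rosolini). *For every $P$ in $\mathsf{EqD}$, the doctrine $\overline P$ is in $\mathsf{QD}$ and $(J,j):P\to\overline P$ is a 1-arrow of $\mathsf{EqD}$. For every $X$ in $\mathsf{QD}$, the functor*
$$-\circ(J,j):\mathsf{QD}(\overline P,X)\longrightarrow\mathsf{EqD}(P,X)$$
*is an essential equivalence: it is full, faithful and essentially surjective.*

*Proof.* The first claim is 5.2. By 4.2 we have $\delta_A\boxtimes\delta_B=\delta_{A\times B}$, and $(m\times m)^*\delta_A=\delta_M$ for every monic $m:M\to A$. With the description of the structure in 5.2, this shows that $(J,j)$ is in $\mathsf{EqD}$.

*Essential surjectivity.* Given $(F,b):P\to X$, take $(L,\ell)$ as in 5.1. In view of 5.2, the statements 5.1(a)–(c) say that $(L,\ell)$ is a 1-arrow of $\mathsf{QD}$. By (2), the isomorphisms $q_{JA}$ form an invertible 2-arrow $(F,b)\to(L,\ell)\circ(J,j)$.

*Full faithfulness.* Let $(G,c),(H,d):\overline P\to X$ be in $\mathsf{QD}$, and let $\theta:GJ\to HJ$ be a 2-arrow between their restrictions. The arrow $p_U=[\mathrm{id}_A]:JA\to U$ is a quotient of $\rho$, seen as a relation on $JA$. So $Gp_U$ and $Hp_U$ are quotients of $c\rho$ and $d\rho$. Since $\theta$ is a 2-arrow and $\theta_{A\times A}=\theta_A\times\theta_A$,
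$$c\rho\le(\theta_A\times\theta_A)^*d\rho=\ker(Hp_U\circ\theta_A).$$
Hence there is a unique $\overline\theta_U:GU\to HU$ with
$$\overline\theta_U\circ Gp_U=Hp_U\circ\theta_A. \tag{3}$$
Every natural extension of $\theta$ must satisfy (3), and $\overline\theta_{JA}=\theta_A$. It remains to see that $\overline\theta$ is a 2-arrow.

For $[f]:U\to V$ we have $[f]\circ p_U=p_V\circ Jf$, so
$$\overline\theta_V\circ G[f]\circ Gp_U=Hp_V\circ\theta_B\circ GJf=Hp_V\circ HJf\circ\theta_A=H[f]\circ\overline\theta_U\circ Gp_U .$$
As $Gp_U$ is epic, $\overline\theta$ is natural. For $\alpha$ in $\overline P(U)$,
$$(Gp_U)^*c_U\alpha=c_{JA}\alpha\le\theta_A^*d_{JA}\alpha=(Gp_U)^*\,\overline\theta_U^{\,*}d_U\alpha .$$
By effective descent $(Gp_U)^*$ reflects the order, so $c_U\alpha\le\overline\theta_U^{\,*}d_U\alpha$. ∎

## 6. Conclusions

The theorem asserts that extensions exist and preserve the structure, so any complete proof must establish the content of Lemma 5.1 in some form. The argument above shows that this unavoidable step also does the work of [10, Lemmas 5.2–5.5]. In particular, it removes the construction of equalizers in $\mathcal Q_P$, the calculation of the adjoints defining equality, and the analysis of the pullback of a quotient. These are replaced by the corresponding facts about sets, transferred by the Yoneda lemma. The proof needs neither the intermediate completions of [11] nor a composition of relations as in [4], which a doctrine in $\mathsf{EqD}$ need not have.

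## References

[1] M. Barr. Exact categories. In *Exact Categories and Categories of Sheaves*, Lecture Notes in Math. 236, Springer, 1971, 1–120.

[2] A. Carboni and E. M. Vitale. Regular and exact completions. *J. Pure Appl. Algebra* 125 (1998), 79–116.

[3] C. J. Cioffo. Biased elementary doctrines and quotient completions. arXiv:2304.03066.

[4] F. Dagnino and F. Pasquali. The relational quotient completion. arXiv:2412.11295.

[5] R. Garner and S. Lack. Lex colimits. *J. Pure Appl. Algebra* 216 (2012), 1372–1396.

[6] H. Hu and W. Tholen. A note on free regular and exact completions and their infinitary generalizations. *Theory Appl. Categ.* 2 (1996), 113–132.

[7] B. Jacobs. *Categorical Logic and Type Theory*. North-Holland, 1999.

[8] S. Lack. A note on the exact completion of a regular category, and its infinitary generalizations. *Theory Appl. Categ.* 5 (1999), 70–80.

[9] F. W. Lawvere. Equality in hyperdoctrines and comprehension schema as an adjoint functor. In *Applications of Categorical Algebra*, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 1–14.

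[10] M. E. Maietti and G. Rosolini. Quotient completion for the foundation of constructive mathematics. *Log. Univers.* 7 (2013), 371–402. arXiv:1202.1012.

[11] M. E. Maietti and G. Rosolini. Elementary quotient completion. *Theory Appl. Categ.* 27 (2013), 445–463.

[12] D. Trotta. An algebraic approach to the completions of elementary doctrines. arXiv:2108.03415.
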